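# An elementary proof of the Dong–Peng–Zhang–Zhou second order estimate for p-harmonic functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that $|Du|^{(p-\gamma)/2}Du\in W^{1,2}_{\rm loc}$ for every $p$-harmonic function $u$ and every $\gamma<3+\frac{p-1}{n-1}$. This is the main theorem of Dong, Peng, Zhang and Zhou, in the stronger form due to Sarsa. The proof uses only the weak formulation and textbook facts about Sobolev functions. It needs no approximating equation and no elliptic regularity theory. We also give short proofs of the two parabolic theorems of the same paper.

## 1. Introduction

Let $\Omega\subset\mathbb R^n$ be open and $1<p<\infty$. A function $u\in W^{1,p}_{\rm loc}(\Omega)$ is *$p$-harmonic* if $\Delta_pu=\operatorname{div}(|Du|^{p-2}Du)=0$ weakly. Viscosity solutions form the same class [JLM]. For $\theta>0$ put
$$V_\theta=|Du|^{\theta-1}Du,$$
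with the value $0$ where $Du=0$.

**Theorem 1.** *Let $n\ge2$, let $u$ be $p$-harmonic in $\Omega$, and let*
$$\theta>\theta_*:=\frac{(p-1)(n-2)}{2(n-1)}.$$
*Then $V_\theta\in W^{1,2}_{\rm loc}(\Omega)$. For all concentric balls $B_r\subset B_{2r}\Subset\Omega$ and all $\xi\in\mathbb R^n$,*
$$\int_{B_r}|DV_\theta|^2\le \frac{C(n,p,\theta)}{r^2}\int_{B_{2r}}|V_\theta-\xi|^2. \tag{1}$$

With $2\theta=p-\gamma+2$, the hypothesis reads $\gamma<3+\frac{p-1}{n-1}$. The main theorem of [DPZZ], Theorem 1.1 there, is the case $\xi=0$ and $\gamma<\min\{p+\frac n{n-1},\,3+\frac{p-1}{n-1}\}$.

### Previous results and proofs

The case $\theta=p/2$ is classical [BI]. Membership in $W^{1,2}_{\rm loc}$ for $\theta=1$ is due to Manfredi and Weitsman [MW].

Theorem 1 as stated is due to Sarsa [S], whose proof is the simplest I know for the whole range. Like [DPZZ], it solves regularized Dirichlet problems and invokes smoothness and uniform $C^{1,\alpha}$ estimates for their solutions. It then combines a weighted energy estimate with a matrix inequality, tracking coefficients that depend on the regularization. A separate argument, distinguishing degenerate from nondegenerate balls, handles $\xi\ne0$.

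For $n\ge3$ and $p>2$, Kim [K1] has recently reached exponents slightly below $\theta_*$ by a longer geometric argument, also based on the $C^{1,\alpha}$ theory. See [K2] for a further gain when $n=3$. These extensions are not reproved here.

### What is new

The theorems in this paper are known. The contribution is their proofs.

1. **Theorem 1 is proved from the definition (§2).** There is no regularization, no differentiated equation, and no Lipschitz, $C^{1,\alpha}$ or Schauder estimate. All $p$ and all $\xi$ are treated at once. The observation that permits this is that blowing up the single Sobolev field $V_{p/2}$ supplies all the pointwise information needed. It shows that $V_\theta$ and its truncations satisfy one first order inequality, $|DW|^2\le K[\operatorname{tr}((DW)^2)-(\operatorname{div}W)^2]$, which gives (1) directly.

2. **The normalized parabolic theorem reduces to one pointwise inequality (§3).** The proof in [DPZZ] needs two cases, six auxiliary lemmas and extra space variables, mainly to control errors from the regularization. A regularization that preserves the trace of the coefficient matrix produces no such errors.

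Section 4 proves the remaining theorem of [DPZZ]. Sections 3 and 4 quote standard parabolic theory, stated where it is used.

Several ingredients have precedents. Splitting the Hessian along the gradient is the basis of [S]. The divergence structure of $\operatorname{tr}((DW)^2)-(\operatorname{div}W)^2$ is used for $W=Du$ in [DPZZ] and for nonlinear fields in [HS]. For an equation with a source and $p>2$, [K1, §3.2] applies it to a truncation of $V_{p-1}$, with the same algebra as (5) below. That argument takes gradient continuity and the Cianchi–Maz'ya flux theorem as inputs. Step 1 below uses the local translation method; compare [Sa].

**Notation.** Matrices carry the Hilbert–Schmidt norm, and $(DW)_{ij}=\partial_jW_i$. We write $M^\circ$ for the trace-free part of a square matrix $M$, and
$$N(M)=\operatorname{tr}(M^2)-(\operatorname{tr}M)^2,\qquad \|g\|_{q,U}=\Big(\frac1{|U|}\int_U|g|^q\Big)^{1/q}.$$
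When $n=2$, we read $3+\frac2{n-2}$ as $\infty$.

## 2. Proof of Theorem 1

Besides the difference quotient criterion and the Sobolev embedding, we use two standard facts about a field $F\in W^{1,2}_{\rm loc}$ [Z, Chapter 2 and §3.4].

* **(F1)** If $\Psi$ is Lipschitz, then $\Psi(F)\in W^{1,2}_{\rm loc}$. Two Sobolev fields have the same derivative a.e. on the set where they agree.
* **(F2)** For a.e. $x$, the fields $F_{x,r}(y)=\frac{F(x+ry)-F(x)}r$ converge to $DF(x)y$ in $L^2(B_1)$ as $r\to0$.

Write $V=V_{p/2}$.

### Step 1. The classical case: $V\in W^{1,2}_{\rm loc}$

We include a proof so that nothing about $p$-harmonic functions is assumed. For $z,\zeta\in\mathbb R^n$,
$$|\zeta|^p-|z|^p-p|z|^{p-2}z\cdot(\zeta-z)\ge c_p\big||\zeta|^{p/2-1}\zeta-|z|^{p/2-1}z\big|^2. \tag{2}$$
Indeed, for fixed lengths both sides are affine in $z\cdot\zeta$, so it suffices to consider collinear vectors. The case $z=0$ is trivial, so by scaling take $z=1$ and $\zeta\in\mathbb R$. The left side divided by the square on the right is positive and continuous for $\zeta\ne1$, and has positive limits at $1$ and $\pm\infty$.

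Take balls $B'\Subset B\Subset\Omega$, a unit vector $e$, and $\eta\in C_c^\infty(B)$ equal to $1$ near $\overline{B'}$. For small $|t|$, the map $f_t(x)=x+t\eta(x)e$ is a diffeomorphism of $B$. Put $u^t=u\circ f_t^{-1}$ and
$$J(t)=\int_B|Du^t|^p=\int_B|(Df_t)^{-\mathsf T}Du|^p\det Df_t .$$
The last integrand is smooth in $t$, and its first two $t$-derivatives are bounded by $C|Du|^p$. Thus $J$ is $C^2$.

Integrate (2) with $z=Du$ and $\zeta=Du^t$. The linear term vanishes by the equation, since $u^t-u\in W_0^{1,p}(B)$. For small $|t|$ we obtain
$$c_p\int_{B'}|V(x-te)-V(x)|^2\,dx\le J(t)-J(0).$$
In particular $J$ has a minimum at $0$, so the right side is $O(t^2)$. Hence $V\in W^{1,2}_{\rm loc}$.

### Step 2. Blow-up

Fix a point $x$ where (F2) holds for $V$ and $V(x)\neq0$. Let $\Phi:\mathbb R^n\to\mathbb R^n$ be continuous, $C^2$ near $V(x)$, and of at most quadratic growth. Its first order Taylor remainder at $V(x)$ is then at most $C|z-V(x)|^2$ for *all* $z\in\mathbb R^n$. Thus
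$$|\Phi(V)_{x,r}-D\Phi(V(x))V_{x,r}|\le Cr|V_{x,r}|^2,$$
and therefore
$$\Phi(V)_{x,r}(y)\to D\Phi(V(x))DV(x)\,y\quad\text{in }L^1(B_1). \tag{3}$$

For every $\theta>0$ we have $V_\theta=\Phi_\theta(V)$, where $\Phi_\theta(z)=|z|^{2\theta/p-1}z$. Define the formal derivative of $V_\theta$ at $x$ by
$$M_\theta=D\Phi_\theta(V(x))DV(x).$$
Use an orthonormal basis whose first vector is $Du(x)/|Du(x)|$. In this basis $D\Phi_\theta(V)=|Du|^{\theta-p/2}\operatorname{diag}(2\theta/p,1,\dots,1)$, so
$$M_\theta=|Du|^{\theta-1}\operatorname{diag}(\theta,1,\dots,1)\,M_1 .$$

The maps $\Phi_1$ and $\Phi_{p-1}$ grow with exponents $2/p$ and $2(p-1)/p$. Both exponents are less than $2$, so (3) applies to both maps. The field $V_1=Du$ is curl free and $V_{p-1}$ is divergence free. These properties survive rescaling and $L^1$ limits. Hence $M_1$ is symmetric and $\operatorname{tr}M_{p-1}=0$. That is,
$$M_\theta=|Du|^{\theta-1}\begin{pmatrix}\theta a&\theta b^{\mathsf T}\\ b&S\end{pmatrix},\qquad S=S^{\mathsf T},\qquad \operatorname{tr}S=-(p-1)a, \tag{4}$$
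where $a\in\mathbb R$, $b\in\mathbb R^{n-1}$ and $S$ do not depend on $\theta$.

### Step 3. Algebra

Since $|S|^2=|S^\circ|^2+\frac{(\operatorname{tr}S)^2}{n-1}$, formula (4) gives
$$\begin{aligned}|Du|^{2-2\theta}N(M_\theta)&=|S|^2-(\operatorname{tr}S)^2+2\theta|b|^2-2\theta a\operatorname{tr}S\\&=|S^\circ|^2+2\theta|b|^2+2(p-1)(\theta-\theta_*)a^2,\end{aligned} \tag{5}$$
$$|Du|^{2-2\theta}|M_\theta|^2=|S^\circ|^2+(1+\theta^2)|b|^2+\Big(\theta^2+\frac{(p-1)^2}{n-1}\Big)a^2. \tag{6}$$
Comparing coefficients,
$$|M_\theta|^2\le K(n,p,\theta)\,N(M_\theta)\qquad\text{whenever }\theta>\theta_*. \tag{7}$$
Note that $p/2>\theta_*$.

### Step 4. Truncation and integration

Fix $\theta>\theta_*$. For $k\in\mathbb N$ put
$$W_k=\Psi_k(V),\qquad \Psi_k(z)=\min\{|z|^{2\theta/p-1},k\}\,z,\qquad\Psi_k(0)=0.$$
The map $\Psi_k$ is Lipschitz, so $W_k\in W^{1,2}_{\rm loc}$.

Almost everywhere on $\{W_k=kV\}$, (F1) gives $DW_k=kDV$, which equals $kM_{p/2}$ if $V\ne0$ and $0$ if $V=0$. At any other point $x$, we have $V(x)\ne0$ and $\Psi_k=\Phi_\theta$ near $V(x)$. So $DW_k=M_\theta$ a.e. there, by (3) and (F2). By (7),
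$$|DW_k|^2\le K\,N(DW_k)\quad\text{a.e.,}$$
with $K$ depending only on $n,p,\theta$.

Every compactly supported $F\in W^{1,2}$ satisfies $\int N(DF)=0$. For smooth $F$ this follows by integrating by parts twice, and the general case follows by density. Take $F=\phi\,(W_k-\xi)$ with $\phi\in C_c^\infty(\Omega)$. Then $DF=\phi DW_k+(W_k-\xi)\otimes D\phi$. The quadratic form $N$ vanishes on rank one matrices, so
$$\int\phi^2|DW_k|^2\le K\int\phi^2N(DW_k)\le C\int|\phi||DW_k|\,|W_k-\xi||D\phi| .$$
By Cauchy–Schwarz,
$$\int\phi^2|DW_k|^2\le C(n,p,\theta)\int|W_k-\xi|^2|D\phi|^2. \tag{8}$$

Suppose that $V_\theta\in L^2_{\rm loc}$. Since $|W_k|\le|V_\theta|$ and $W_k\to V_\theta$ pointwise, the convergence holds in $L^2_{\rm loc}$. Then (8) and weak compactness give $V_\theta\in W^{1,2}_{\rm loc}$, and a standard cutoff $\phi$ gives (1).

It remains to see that $V_\theta\in L^2_{\rm loc}$ for every $\theta>0$. This holds for $\theta=p/2$. If it holds for some $\theta\ge p/2$, then we have just shown that $V_\theta\in W^{1,2}_{\rm loc}\subset L^{2n/(n-1)}_{\rm loc}$, so it holds for $\frac n{n-1}\theta$. It therefore holds for arbitrarily large $\theta$, and hence for all $\theta>0$. ∎

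### Consequences

**Corollary 2** ([DPZZ, Corollary 1.2]). *Let $n\geq2$ and $1<p<3+\frac2{n-2}$. There is $\delta=\delta(n,p)>0$ such that every $p$-harmonic $u$ satisfies*
$$\|D^2u\|_{q,B_r}\le \frac{C(n,p,q)}r\|Du\|_{2,B_{2r}}\qquad(q<2+\delta,\ B_{2r}\Subset\Omega).$$
*Moreover, almost everywhere,*
$$\operatorname{div}(D^2u\,Du-\Delta u\,Du)=|D^2u|^2-(\Delta u)^2\ge\frac{(p-1)[n-(n-2)(p-2)]}{(p-1)^2+n-1}|D^2u|^2 .$$

*Proof.* The hypothesis says that $\theta_*<1$. By (1) with $\theta=1$ and the Sobolev–Poincaré inequality,
$$\|D^2u\|_{2,B_r}\le C\|D^2u\|_{2n/(n+2),B_{2r}}.$$
Gehring's lemma, (1) and a covering give the first claim.

The divergence identity holds for smooth functions and extends to $W^{2,2}_{\rm loc}$ by mollification. Almost everywhere, $D^2u=M_1$ if $Du\ne0$ and $D^2u=0$ otherwise. The stated constant is the ratio of the coefficients of $a^2$ in (5) and (6) at $\theta=1$. It equals $1-\frac{(n-1)(p-2)^2}{(p-1)^2+n-1}\le1$, and the other two ratios equal $1$. ∎

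**Remark.** We did not use the "fundamental inequality" of [DPZZ], which states that for smooth $v$ and $H=D^2v$,
$$\Big||HDv|^2-\Delta v\,(HDv\cdot Dv)-\tfrac12N(H)|Dv|^2\Big|\le\tfrac{n-2}2\big(|H|^2|Dv|^2-|HDv|^2\big).$$
It too is immediate in block form. Normalize $Dv=e_1$ and split $H$ into blocks $a,b,S$. The inequality becomes
$$\big|(\operatorname{tr}S)^2-|S|^2\big|\le(n-2)(|S|^2+|b|^2).$$
For $n=2$ the left side vanishes. For $n\ge3$ use $0\le(\operatorname{tr}S)^2\le(n-1)|S|^2$.

## 3. The normalized parabolic equation

Write $\Omega_T=\Omega\times(0,T)$ and $Q_r=B_r(x_0)\times(t_0-r^2,t_0)$.

**Theorem 3** ([DPZZ, Theorem 1.3]). *Let $n\ge2$ and $1<p<3+\frac2{n-2}$. There is $\delta=\delta(n,p)>0$ with the following property. If $u$ is a viscosity solution of*
$$u_t=\Delta u+(p-2)\frac{D^2u\,Du\cdot Du}{|Du|^2}\quad\text{in }\Omega_T \tag{9}$$
*and $q<2+\delta$, then $u_t,D^2u\in L^q_{\rm loc}$, and*
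$$\big\||u_t|+|D^2u|\big\|_{q,Q_r}\le\frac{C(n,p,q)}r\|Du\|_{2,Q_{2r}}\qquad\text{for }Q_{2r}\Subset\Omega_T.$$

Earlier, Høeg and Lindqvist [HL] obtained $L^2$ estimates for $\frac65<p<\frac{14}5$. More general equations are treated in [FPS2], and Lee and Yun [LY] have recently shown that $u_t$ is locally bounded for every $p$.

Our a priori estimate is of Cordes type. It uses the same two divergence structures as [DPZZ].

**Lemma 4.** *Let $n,p$ be as in Theorem 3. Suppose that a smooth function $v$ satisfies*
$$v_t=\Delta v+(p-2)\operatorname{tr}(E\,D^2v)$$
*near the closure of a cylinder $Q$, where $E(x,t)$ is symmetric, $E\ge0$ and $\operatorname{tr}E=1$. If $\xi\in\mathbb R^n$ and $\phi$ is smooth and vanishes near the parabolic boundary of $Q$, then*
$$\int_Q\phi^2(v_t^2+|D^2v|^2)\le C(n,p)\int_Q|Dv-\xi|^2(|D\phi|^2+|\phi\phi_t|).$$

*Proof.* Put $H=D^2v$ and
$$\sigma=\sqrt{\frac{n-1}n},\qquad\kappa=\frac{n+p-2}n,\qquad\lambda=\frac{2\sigma^2}\kappa,\qquad\mu=\frac{(n-1)|p-2|}{n+p-2}.$$
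The hypothesis on $p$ says exactly that $\mu<1$. We have
$$v_t=\kappa\Delta v+(p-2)\operatorname{tr}(E^\circ H^\circ),\qquad|E^\circ|^2=|E|^2-\tfrac1n\le\sigma^2 .$$
Set $X=|H^\circ|$ and $Y=\sigma|\Delta v|$. Then $N(H)=X^2-Y^2$ and $\lambda v_t\Delta v\ge2Y^2-2\mu XY$. Also $|H|^2\le X^2+Y^2$. Hence
$$N(H)+\lambda v_t\Delta v\ge X^2+Y^2-2\mu XY\ge(1-\mu)|H|^2 .$$
With $W=Dv-\xi$, the left side equals
$$\operatorname{div}\big(HW-\Delta v\,W+\lambda v_tW\big)-\tfrac\lambda2\,\partial_t|W|^2 .$$
Multiply by $\phi^2$ and integrate by parts. The term on the top of $Q$ is nonpositive, and $|v_t|\le C|H|$. Thus
$$(1-\mu)\int_Q\phi^2|H|^2\le C\int_Q|\phi||H||W||D\phi|+\lambda\int_Q|W|^2|\phi\phi_t|.$$
Young's inequality finishes the proof. ∎

*Proof of Theorem 3.* The usual regularization replaces $z\otimes z/|z|^2$ by $z\otimes z/(|z|^2+\varepsilon)$, whose trace is not $1$. We use instead
$$E_\varepsilon(z)=\frac{z\otimes z+\varepsilon I}{|z|^2+n\varepsilon},\qquad A_\varepsilon(z)=I+(p-2)E_\varepsilon(z).$$
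Then $E_\varepsilon\ge0$ and $\operatorname{tr}E_\varepsilon=1$. The eigenvalues of $A_\varepsilon$ lie between $\min\{1,p-1\}$ and $\max\{1,p-1\}$.

**Approximation.** Fix a cylinder $Q$ with $Q_{2r}\Subset Q\Subset\Omega_T$. We use the three facts that also underlie the usual approximation.

* If $A(z)$ is smooth and uniformly elliptic, and $(1+|z|)|DA(z)|$ is bounded, then $v_t=\operatorname{tr}(A(Dv)D^2v)$ has a solution in $C^\infty(Q)\cap C(\overline Q)$ with any prescribed continuous data on the parabolic boundary [LSU, Chapter VI, §4].
* Solutions of linear uniformly parabolic equations in nondivergence form, with fixed continuous boundary data and fixed ellipticity constants, are equicontinuous on $\overline Q$ [JS, Proposition 2.5].
* A viscosity solution of (9) in $C(\overline Q)$ is determined by its values on the parabolic boundary. This follows from the comparison principle of Banerjee and Garofalo; see [JS, Theorem 2.9].

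Let $u^\varepsilon$ be the solution for $A_\varepsilon$ with boundary data $u$. A subsequence converges uniformly to some $v$.

Suppose that $\varphi\in C^2$ and $v-\varphi$ has a strict local maximum at a point. Passing to the limit at nearby maxima of $u^\varepsilon-\varphi$ gives, at that point,
$$\varphi_t\le\Delta\varphi+(p-2)\operatorname{tr}(ED^2\varphi)$$
for some $E\ge0$ of trace $1$. If $D\varphi\ne0$, then $E=D\varphi\otimes D\varphi/|D\varphi|^2$. In any case $\operatorname{tr}(ED^2\varphi)$ lies between the extreme eigenvalues of $D^2\varphi$, so it equals $D^2\varphi\,e\cdot e$ for a unit vector $e$. This is the subsolution condition [JS, Definition 2.8]. Minima are treated in the same way. By uniqueness, $v=u$.

**Passage to the limit.** Let $\psi\in C_c^\infty(Q)$. For bounded $f$ with $Df,D^2f\in L^2_{\rm loc}$, one integration by parts gives
$$\|\psi Df\|_{L^2}^2\le C_\psi\|f\|_{L^\infty}\big(\|\psi^2D^2f\|_{L^2}+\|\psi Df\|_{L^2}\big). \tag{10}$$
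Lemma 4 with $\phi=\psi^2$ gives
$$\|\psi^2u^\varepsilon_t\|_{L^2}+\|\psi^2D^2u^\varepsilon\|_{L^2}\le C_\psi\|\psi Du^\varepsilon\|_{L^2}.$$
Together with (10) for $f=u^\varepsilon$, this bounds $Du^\varepsilon$, $D^2u^\varepsilon$ and $u_t^\varepsilon$ in $L^2_{\rm loc}(Q)$. Hence $Du,D^2u,u_t\in L^2_{\rm loc}(Q)$. Now (10) for $f=u^\varepsilon-u$ shows that $Du^\varepsilon\to Du$ in $L^2_{\rm loc}(Q)$. Lemma 4 therefore passes to the limit. With $g=|u_t|+|D^2u|$, it gives
$$\|g\|_{2,Q_r}\le Cr^{-1}\|Du-\xi\|_{2,Q_{2r}}\qquad(\xi\in\mathbb R^n,\ Q_{2r}\Subset\Omega_T). \tag{11}$$

**Higher integrability.** This last step is standard and is the same as in [DPZZ]. Let $m=\frac{2(n+2)}{n+4}<2$, and let $\xi$ be the mean of $Du$ on $Q_{2r}$. The parabolic Sobolev–Poincaré inequality states that
$$\|Du-\xi\|_{2,Q_{2r}}\le C(n)\,r\,\|g\|_{m,Q_{2r}};$$
see [LSU, Chapter II, Lemma 3.3] and [Kr, Lemma 4.2.2]. Thus $\|g\|_{2,Q_r}\le C\|g\|_{m,Q_{2r}}$ whenever $Q_{2r}\Subset\Omega_T$.

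Gehring's lemma for parabolic cylinders [GS] now gives $\delta(n,p)>0$ such that $\|g\|_{q,Q_r}\le C\|g\|_{2,Q_{2r}}$ for $q<2+\delta$. Cover $Q_r$ by boundedly many cylinders of radius $r/4$ with top centres in $\overline{Q_r}$. On each, apply this bound and then (11) with $\xi=0$. ∎

## 4. The parabolic p-Laplace equation

Here solutions are continuous weak solutions, or equivalently viscosity solutions [JLM].

**Theorem 5.** *Let $n\ge1$, let $u$ solve $u_t=\Delta_pu$ in $\Omega_T$, and let $\theta>\frac{p-1}2$. Then $DV_\theta\in L^2_{\rm loc}$, and for $Q_{2r}\Subset\Omega_T$,*
$$\int_{Q_r}|DV_\theta|^2\le\frac{C(n,p,\theta)}{r^2}\int_{Q_{2r}}\big(|Du|^{2\theta}+|Du|^{2\theta+2-p}\big).$$

This contains [DPZZ, Theorem 1.5].

* Taking $\theta=p-1$ bounds $u_t=\operatorname{div}V_{p-1}$ for every $p$, with $|Du|^{2p-2}+|Du|^p$ on the right.
* Taking $\theta=1$ bounds $D^2u$ for $p<3$, with $|Du|^2+|Du|^{4-p}$ on the right.
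* The range is sharp. The solution $(\frac p{p-1})^{p-1}t+|x_1|^{p/(p-1)}$ has $|DV_\theta|=c|x_1|^{\theta/(p-1)-1}$, which is in $L^2_{\rm loc}$ only if $\theta>\frac{p-1}2$.

The general range is due to Feng, Parviainen and Sarsa [FPS1]. The proof below replaces regularization by a cutoff in $|Du|$ whose derivative has a favourable sign. This device appears for the elliptic equation in [K1, §3.1].

*Proof.* We use the DiBenedetto–Friedman theorem: locally bounded weak solutions have a locally Hölder continuous spatial gradient. See [BDGLS] for a treatment of all $p>1$. On the open set $G=\{Du\ne0\}$ the equation is nondegenerate, so $u$ is smooth there by Schauder theory.

On $G$ put
$$w=|Du|,\qquad\nu=Du/w,\qquad H=D^2u,\qquad A=I+(p-2)\nu\otimes\nu,$$
and let $R=|A^{1/2}H|^2$ and $P=ADw\cdot Dw$. Since $Dw=H\nu$,
$$0\le P\le R,\qquad R\ge\min\{1,p-1\}|H|^2 .$$
Differentiate the equation in $x_i$, multiply by $u_{x_i}$ and sum over $i$. This gives
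$$ww_t-\operatorname{div}(w^{p-1}ADw)+w^{p-2}R=0\quad\text{in }G. \tag{12}$$

Let $s=2\theta-p>-1$. Take a smooth nondecreasing $\chi$ with $\chi=0$ on $[0,1]$ and $\chi=1$ on $[2,\infty)$, and set $h(w)=w^s\chi(w/\varepsilon)$. Then
$$wh'\ge sh,\qquad 0\le F(w):=\int_0^w\rho\,h(\rho)\,d\rho\le w^{s+2}.$$
Let $\phi$ be a standard cutoff equal to $1$ on $Q_r$ and vanishing near the parabolic boundary of $Q_{2r}$. Multiply (12) by $h(w)\phi^2$, which vanishes near $\{Du=0\}$, and integrate over $Q_{2r}$. Dropping the nonnegative term on the top gives
$$\int\phi^2w^{p-2}(hR+wh'P)\le C\int|\phi|\,hw^{p-1}|H||D\phi|+2\int F(w)|\phi\phi_t| .$$
On the left, $hR+wh'P\ge\min\{1,1+s\}\,hR\ge c\,h|H|^2$. Apply Young's inequality and let $\varepsilon\downarrow0$. Monotone convergence gives
$$\int_{Q_r\cap G}w^{2\theta-2}|H|^2\le\frac C{r^2}\int_{Q_{2r}}\big(w^{2\theta}+w^{2\theta+2-p}\big).$$
Finally, the fields $(w^\theta-\varepsilon)_+\nu$, extended by zero outside $G$, are locally Lipschitz and converge uniformly to $V_\theta$. Their spatial derivatives are bounded by $Cw^{\theta-1}|H|\mathbf 1_G$. Weak compactness completes the proof. ∎
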